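\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theoI}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{conv}[theo]{Convention}

\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\1}{\mathbf 1}
\newcommand{\od}{\mathrm d}
\newcommand{\ep}{\varepsilon}
\newcommand{\area}{\operatorname{area}}
\newcommand{\br}[1]{\langle #1\rangle}
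\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A universal rate of approximation]{On martingale diffusions, BMO, and a universal rate of approximation for H\"older functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the approximation of $g(X_T)-\E g(X_T)$ by stochastic integrals with respect to $X$ whose integrands change at no more than $n$ stopping times. Here $X$ is a real continuous strong Markov martingale, in general inhomogeneous in time, with a Feller type continuity property, and $g$ is H\"older continuous of any order. We prove that the error in $L_p$ is at most $c/\sqrt n$ times a moment of $X_T-X_0$, where $c$ does not depend on the model, and we prove a corresponding estimate in weighted BMO. No smoothness, ellipticity, or transition density is assumed. The exponent $1/2$ is optimal, and stopping times are indispensable: already for a call option the error along the best deterministic time-nets can decay arbitrarily slowly. The proof rests on an occupation estimate of Alexandrov--Krylov type that holds with absolute constants for all such martingales.
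\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article is concerned with the following question: how well can a claim $g(X_T)$ be replicated if the martingale $X$ may be traded only $n$ times? For the geometric Brownian motion, and for diffusions with smooth and non-degenerate coefficients, the answer is known in detail.

\begin{enumerate}
\item[--] {\sc Deterministic time-nets.} On equidistant nets the $L_2$-error has the order $n^{-1/2}$ for a call option and a worse order for irregular pay-offs \cite{GoT}. The order is determined by the fractional smoothness of $g(X_T)$, and nets that concentrate at $T$ restore the rate $n^{-1/2}$ \cite{G02,GG04,GH,GeT}. Estimates in weighted BMO were obtained for Lipschitz pay-offs in \cite{G05}, and for a scale of H\"older pay-offs by S.~Geiss and Nguyen \cite{GN}, whose work is our starting point.
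\item[--] {\sc Random time-nets.} For the geometric Brownian motion and non-affine $g$, no choice of $n$ stopping times gives a better rate than $n^{-1/2}$ \cite{GG06}. Stopping times do improve the asymptotic constant, provided that the integrand is a sufficiently regular semimartingale \cite{F11,F14,GL}.
\end{enumerate}

The upper bounds in these works depend on the regularity of the model, through derivative estimates for a transition density or through assumptions on the integrand. Such information is not available for a merely measurable local volatility, for a volatility that degenerates, or for a price with sticky points. Hedging in time-homogeneous models with singular features was studied recently in \cite{An,ACU}, where the discretization error is examined numerically.

We show that in dimension one the rate $n^{-1/2}$ does not depend on regularity at all. It is a consequence of the strong Markov property and the continuity of the paths. We first fix the notions needed to state this.
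\medskip

{\sc Martingale diffusions.} Let $X$ be the coordinate process on $C([0,T])$ with its natural filtration $(\F_t)_{t\in[0,T]}$. A \emph{martingale diffusion} is a Borel family of laws $(\p_{s,x})_{(s,x)\in[0,T]\times\R}$ with the following properties:
\begin{enumerate}
\item[(M1)] Under $\p_{s,x}$ the process $X$ is a martingale with $X_t=x$ for $t\le s$.
\item[(M2)] For each stopping time $\tau\ge s$ the conditional $\p_{s,x}$-law of $(X_{t\vee\tau})_{t\in[0,T]}$ given $\F_\tau$ is $\p_{\tau,X_\tau}$.
\item[(M3)] For each $x\in\R$ one has $\lim_{h\downarrow0}\sup_{0\le t-s\le h}\E_{s,x}|X_t-x|=0$.
\end{enumerate}
This covers every strong Markov family of weak solutions of $\od X_t=\sigma(t,X_t)\,\od B_t$, where $B$ is a Brownian motion and $\sigma$ is any Borel function of linear growth. It also covers every time-homogeneous diffusion that is a martingale. If the state space is a proper interval, then paths starting outside it are taken to be constant. We fix $x_0\in\R$ and write $\p:=\p_{0,x_0}$.
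\medskip

{\sc Strategies.} A \emph{strategy} is a process $H=\sum_{i\ge1}v_i\1_{(\tau_i,\tau_{i+1}]}$, where $\tau_1\le\tau_2\le\cdots$ are stopping times that are a.s.\ eventually equal to $T$, and $v_i$ is $\F_{\tau_i}$-measurable. Its number of trading dates is $N(H):=\#\{i:\tau_i<T\}$. We let $(H\cdot X)_t:=\sum_iv_i(X_{\tau_{i+1}\wedge t}-X_{\tau_i\wedge t})$ and define the error process
\[
 E_t(g;H):=\E[g(X_T)\,|\,\F_t]-\E g(X_T)-(H\cdot X)_t .
\]

{\sc H\"older functions.} For $\theta\in(0,1]$ we let $|g|_\theta:=\sup_{x\ne y}|g(x)-g(y)|/|x-y|^\theta$.

\subsection{The universal rate}
Our main result is the following.

\begin{theoI}[{\bf upper bound in $L_p$}]\label{thm:A}
Let $\theta\in(0,1]$, $p\in[2,\infty)$, and $q\in[1,\infty)$ with $q>p\theta$. There is a constant $c=c(\theta,p,q)$ such that for every martingale diffusion with $X_T\in L_q$, every $g$ with $|g|_\theta<\infty$, and every $n\ge1$ there is a strategy $H$ with $N(H)\le n$ a.s.\ and
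\[
 \Big\|\sup_{t\in[0,T]}|E_t(g;H)|\Big\|_{L_p}\le\frac{c}{\sqrt n}\,|g|_\theta\,\|X_T-x_0\|_{L_q}^\theta .
\]
\end{theoI}

The model enters the bound only through one moment of its terminal law. By \cite{GG06} the exponent $1/2$ cannot be improved.

\subsection{Estimates in weighted BMO}
If the number of dates is restricted only on average, then the estimate holds conditionally at all stopping times. Let
\begin{equation}\label{eq:Phi}
 \Phi(s,x):=|g|_\theta\big(\E_{s,x}|X_T-x|^q\big)^{\theta/q}
 \qquad\text{and}\qquad
 \Phi^*_t:=\sup_{s\le t}\Phi(s,X_s).
\end{equation}

\begin{theoI}[{\bf upper bound in BMO}]\label{thm:B}
Under the assumptions of Theorem~\ref{thm:A} there is a strategy $H$ with $\E N(H)\le4n$ such that, with $c=c(\theta,p,q)$,
\begin{enumerate}[\rm(1)]
\item $\displaystyle\Big(\E\Big[\sup_{t\in[\sigma,T]}|E_t(g;H)-E_\sigma(g;H)|^p\,\Big|\,\F_\sigma\Big]\Big)^{1/p}\le\frac{c}{\sqrt n}\,\Phi^*_\sigma$ a.s.\ for all stopping times $\sigma$,
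\item $\displaystyle\p\Big(\sup_{t\in[0,T]}|E_t(g;H)|>\frac{ck}{\sqrt n}\,\Phi^*_T\Big)\le2^{-k}$ for $k=1,2,\ldots$
\end{enumerate}
\end{theoI}

If the volatility is bounded from above, then $\Phi$ is bounded, and we obtain an unweighted BMO-estimate and exponential tails. Theorems~\ref{thm:A} and~\ref{thm:B} are proven in Section~\ref{sec:hoelder}. Binary options are treated in Corollary~\ref{cor:binary}, under a logarithmic moment condition on the law of $X_T$.

\subsection{Deterministic time-nets}
In \cite{GN} the dates are deterministic. In our generality this is impossible. Let $a_n(g)$ be the infimum of $\|E_T(g;H)\|_{L_2}$ over all strategies with deterministic dates $0=\tau_1\le\cdots\le\tau_{n+1}=T$ and square integrable gains $v_i(X_{\tau_{i+1}}-X_{\tau_i})$. In Section~\ref{sec:lower} we prove:

\begin{theoI}[{\bf lower bounds}]\label{thm:C}
Let $g(x)=x^+$ and $x_0=0$.
\begin{enumerate}[\rm(1)]
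\item For the Brownian motion with a sticky point at $0$ one has $\inf_n n^{1/4}a_n(g)>0$.
\item For every sequence $0<\beta_n\to0$ there is a time-homogeneous martingale diffusion, having moments of all orders, with $\liminf_n a_n(g)/\beta_n>0$.
\end{enumerate}
\end{theoI}

So for a call option in the Black--Scholes model random time-nets do not improve the rate, whereas in general they make the difference between an arbitrarily slow rate and $n^{-1/2}$.

\subsection{The method}
A formal computation explains why a universal bound may be expected. Let $u$ be the price function and $\pi(t,\cdot)$ the density of $X_t$. The asymptotic theory \cite{F14} suggests that the cost of the approximation is governed by
\[
 \iint\sigma^2\pi\,|u_{xx}|\le\Big(\iint\sigma^2\pi^2\Big)^{1/2}\Big(\iint\sigma^2u_{xx}^2\Big)^{1/2}.
\]
For convex $g$ both integrals on the right are Monge--Amp\`ere masses. They measure the set of lines that touch the convex functions $x\mapsto\E(X_t-x)^+$, respectively $u(t,\cdot)$, at some time. Hence they can be bounded without knowing $\sigma$. This computation gives no estimate for finite $n$, and the proof does not use it. We proceed as follows:

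\begin{enumerate}[(A)]
\item In Sections~\ref{sec:cover} and~\ref{sec:occ} we measure time by the price of an at-the-money straddle and prove a covering lemma and an occupation estimate in the resulting geometry. Counting touching lines is the idea behind the Alexandrov--Krylov--Tso estimate \cite{Kr,Tso}, and the selection of scales is inspired by the cap coverings of convex bodies \cite{BL}.
\item In Section~\ref{sec:convex} we approximate convex price functions. We also show that the cost of a call far out of the money is bounded, up to logarithms, by its \emph{price}. For this the call itself is used as state variable.
\item In Section~\ref{sec:hat} the same is deduced for hat functions from the determinant identity of Karlin and McGregor \cite{KM}. The underlying coupling was applied to option prices by Hobson \cite{Ho} and Lowther \cite{Lo}.
\item In Section~\ref{sec:hoelder} we sum a Faber--Schauder series. The summation loses only a logarithm, due to a randomization that combines Maurey's empirical method \cite{Pi} with the multilevel estimator of Rhee and Glynn \cite{RG}.
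\end{enumerate}

The positions $v_i$ that we obtain are in general not the values of the delta at the trading dates, and we do not attempt to optimize constants.

\section{Preliminaries}

\subsection{General notation}
We let $B(y,r):=[y-r,y+r]$. A \emph{radius} $r$ is an integer power of $2$, and sums over $r$ run over radii. For a convex function $W$ we denote by $W'_\pm$ its one-sided derivatives and by $W''$ its second derivative, regarded as a measure. The letter $c$ stands for absolute constants which may change from line to line. The law of $X_t$ under $\p$ is $m_t$. For $s\le t$ we set
\[
 P_{s,t}f(x):=\E_{s,x}f(X_t)\qquad\text{and}\qquad\rho_x(s,t)=\rho_x(t,s):=\E_{s,x}|X_t-x|.
\]

\subsection{The transition operators}
The first lemma is the argument of \cite{KM}, see also \cite{Ho,Lo}.

\begin{lemm}\label{lem:KM}
Let $f_1,\ldots,f_k$ be Lipschitz functions with $\det[f_i(x_j)]\ge0$ for all $x_1<\cdots<x_k$. Then $P_{s,t}f_1,\ldots,P_{s,t}f_k$ have the same property.
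\end{lemm}

\begin{proof}
Let $X^1,\ldots,X^k$ be independent with laws $\p_{s,x_j}$, and let $\tau$ be the minimum of $t$ and the first time at which two of them meet. If all other paths are fixed, then $\tau$ is a stopping time of $X^j$. Applying (M2) to one column after the other gives
\[
 \det[P_{s,t}f_i(x_j)]=\E\det[f_i(X^j_t)]=\E\det[P_{\tau,t}f_i(X^j_\tau)].
\]
On $\{\tau<t\}$ two columns coincide, and on $\{\tau=t\}$ one has $X_t^1\le\cdots\le X_t^k$.
\end{proof}

\begin{lemm}\label{lem:basic}
Let $f$ be Lipschitz and $s\le t$.
\begin{enumerate}[\rm(1)]
\item\label{b1} If the slopes of $f$ lie in $[\alpha,\beta]$, then so do the slopes of $P_{s,t}f$.
\item\label{b2} If $f$ is convex, then $P_{s,t}f$ is convex, and it is non-increasing in $s$.
\item\label{b3} Each $\rho_x$ is a continuous pseudo-metric on $[0,T]$, $\rho_x(s,t)$ increases with the interval $[s,t]$, and $|\rho_x-\rho_y|\le2|x-y|$. The map $(s,x)\mapsto P_{s,t}f(x)$ is continuous.
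\item\label{b4} $\E_{s,x}|X_t-z|-|x-z|\ge\big(\rho_y(s,t)-2|x-y|-2|z-y|\big)^+$ for all $x,y,z\in\R$.
\item\label{b5} Let $\rho_x(s,t)\le R$ with $R>0$, and let $\pi$ be the $\p$-probability that $X$ visits $x$ during $[s,t]$. Then
\[
 \E|X_t-x|-\E|X_s-x|\le R\pi\qquad\text{and}\qquad\pi\le2m_t(B(x,2R)).
\]
\end{enumerate}
\end{lemm}

\begin{proof}
Lemma~\ref{lem:KM} for the pair $(1,f)$ shows that monotonicity is preserved. As affine functions are invariant, \eqref{b1} follows. The triple $(1,x,f)$ gives the convexity in \eqref{b2}, and Jensen's inequality then gives the monotonicity in $s$.

By \eqref{b1} the function $\E_{s,x}|X_t-z|$ is $1$-Lipschitz in $x$, and it is obviously $1$-Lipschitz in $z$. This yields \eqref{b4} and $|\rho_x-\rho_y|\le2|x-y|$. Moreover, for $s\le s'\le t$,
\begin{equation}\label{eq:time}
 |P_{s,t}f(x)-P_{s',t}f(x)|\le|f|_1\,\rho_x(s,s').
\end{equation}
For $f=|\cdot-x|$ this is the subadditivity of $\rho_x$. Its monotonicity follows from \eqref{b2} and (M1), and the continuity assertions follow from \eqref{eq:time} and (M3).

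For \eqref{b5} let $\tau$ be the first visit to $x$ from time $s$ on. Since $|X-x|$ is a martingale on $[s,\tau\wedge t]$, we have $\E|X_t-x|-\E|X_s-x|=\E[\rho_x(\tau,t);\tau\le t]\le R\pi$. On $\{\tau\le t\}$ Markov's inequality gives $\p(|X_t-x|\le2R\,|\,\F_\tau)\ge1/2$.
\end{proof}

\subsection{Transformations of the model}\label{sec:transf}
The class of martingale diffusions is stable under the restriction to a time interval, under affine changes of the variables, and under stopping at the first exit from $(-1,1)$.

We also use the following change of the state variable. Let $f$ have slopes in $[\alpha,\beta]\subset(0,\infty)$ and put $f_t:=P_{t,T}f$. By Lemma~\ref{lem:basic} the maps $f_t$ are bi-Lipschitz bijections of $\R$ which depend continuously on $t$. So $Y_t:=f_t(X_t)$ is a continuous strong Markov martingale with the same filtration as $X$. For $x=f_s^{-1}(y)$ inequality \eqref{eq:time} gives $\rho^Y_y(s,t)\le2\beta\rho_x(s,t)$. As (M3) holds locally uniformly in $x$ by Lemma~\ref{lem:basic}\eqref{b3}, the process $Y$ is again a martingale diffusion. Its transition operators satisfy $P^Y_{t,T}(h\circ f^{-1})=(P_{t,T}h)\circ f_t^{-1}$.

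\subsection{The cost of a martingale}
For a continuous martingale $M$ we define
\[
 \cC(M):=\sup_{\ep>0}\ \frac1\ep\ \inf_H\ \E\big[\br{M-H\cdot X}_T+\ep^2N(H)\big],
\]
and we write $\cC(\xi)$ if $M_t=\E[\xi\,|\,\F_t]$. If $\cC(M)<C$, then the choice $\ep=C/n$ gives a strategy with
\begin{equation}\label{eq:meaning}
 \E N(H)\le n\qquad\text{and}\qquad\E\br{M-H\cdot X}_T\le C^2/n.
\end{equation}
One has $\cC(\alpha M)=|\alpha|\,\cC(M)$. If $\xi_k\to\xi$ in $L_2$, then $\cC(\xi)\le\liminf_k\cC(\xi_k)$. Sums and products of strategies are formed by merging the dates, so that their number of dates is at most $N(H)+N(H')$. Closing a position at a stopping time takes one more date.

\begin{conv}
The strategies below are given by rules that are Borel functions of the initial point $(s,x)$, of the parameters, and of the path. Where a choice has to be made, it is a choice among countably many such rules, and we take the first one that meets the required bound. Hence all constructions can be restarted at stopping times by (M2).
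\end{conv}

\section{Convex flows and a covering lemma}\label{sec:cover}

The role of the parabolic cylinders is played by the closed rectangles
\[
 Q(t,y,r):=\{(t',x)\in[0,T]\times\R:\ \rho_y(t,t')\le r,\ |x-y|\le r\}.
\]
They have no doubling property in general, and we will not need one.

\begin{defi}
Let $(W_t)_{t\in[0,T]}$ be convex functions on $\R$ with a common Lipschitz constant. We call $W$ a \emph{backward flow} if for all $t'\le t$, and a \emph{forward flow} if for all $t'\ge t$, one has
\begin{equation}\label{eq:flow}
 W_{t'}(x)-W_t(x)\ge\tfrac12\,W_t''(B(y,r))\,\big(\rho_y(t,t')-2r-2|x-y|\big)^+\qquad\text{for all }x,y,r.
\end{equation}
\end{defi}

\begin{exam}\label{ex:back}
If $W_{t'}\ge P_{t',t}W_t$ for $t'\le t$, then $W$ is a backward flow. This follows from Lemma~\ref{lem:basic}\eqref{b4} and
\[
 P_{t',t}W_t(x)-W_t(x)=\tfrac12\int\big(\E_{t',x}|X_t-z|-|x-z|\big)\,W_t''(\od z).
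\]
\end{exam}

\begin{exam}\label{ex:forw}
For $\gamma\in(0,1]$ let
\[
 U^\gamma_t(x):=\int_x^\infty\min\{\p(X_t>z),2\gamma\}\,\od z.
\]
Then $(U_t^\gamma)''=\phi_t\,m_t$ with $0\le\phi_t\le1$ and $\E\phi_t(X_t)\le2\gamma$. This measure agrees with $m_t$ on $[x,\infty)$ whenever $m_t([x,\infty))\le2\gamma$. For $t'\ge t$ we get
\[
 U^\gamma_{t'}(x)\ge\E\big[\phi_t(X_t)(X_{t'}-x)^+\big]=U_t^\gamma(x)+\tfrac12\int\big(\E_{t,z}|X_{t'}-x|-|z-x|\big)\,(U_t^\gamma)''(\od z).
\]
So $U^\gamma$ is a forward flow by Lemma~\ref{lem:basic}\eqref{b4}.
\end{exam}

Fix a backward or forward flow $W$ and $\lambda>0$, and let $\mu_t(a):=\inf_x(W_t(x)-ax)$. A triple $(t,y,r)$, where $r$ is a radius, is \emph{$\lambda$-heavy} if $r\,W_t''(B(y,r))\ge\lambda$. For such a triple let $a_0$ be the midpoint of the slope interval $[W'_{t,-}(y-r),W'_{t,+}(y+r)]$, whose length is at least $\lambda/r$. We identify the line $\ell(x)=ax+b$ with the point $(a,b)\in\R^2$ and define
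\[
 \cL(t,y,r):=\Big\{(a,b):\ |a-a_0|\le\frac{\lambda}{4r},\ \ \mu_t(a)\le b\le\mu_t(a)+\lambda\Big\}.
\]
This set has the Lebesgue measure $\lambda^2/(2r)$. For a family $\cH$ of $\lambda$-heavy triples, $\area(\cH)$ denotes the supremum of the measures of all finite unions of the sets $\cL(t,y,r)$, $(t,y,r)\in\cH$.

\begin{lemm}\label{lem:lines}
Let $(t,y,r)$ be $\lambda$-heavy, $\ell\in\cL(t,y,r)$, and let $t'$ satisfy \eqref{eq:flow}. If $W_{t'}(x)\le\ell(x)$ for some $x$, then $|x-y|\le5r$ and $\rho_y(t,t')\le14r$.
\end{lemm}

\begin{proof}
We have $W_t-\ell\ge-\lambda$ everywhere. Outside $B(y,r)$ the function $W_t-\ell$ grows away from $y$ with slope at least $\lambda/(4r)$. Since $W_t(x)\le W_{t'}(x)\le\ell(x)$, it follows that $|x-y|\le5r$. Now \eqref{eq:flow} gives $\lambda\ge W_{t'}(x)-W_t(x)\ge\frac\lambda{2r}(\rho_y(t,t')-12r)$.
\end{proof}

\begin{prop}[Covering]\label{prop:cover}
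Let $\cH$ be a family of $\lambda$-heavy triples with $\area(\cH)<\infty$. Then there is a countable $\cH_0\subseteq\cH$ with
\[
 \sum_{(t_0,y_0,r_0)\in\cH_0}\frac1{r_0}\le\frac{2\area(\cH)}{\lambda^2}
\]
such that for each $(t,y,r)\in\cH$ there is a $(t_0,y_0,r_0)\in\cH_0$ with $r_0\le r$ and $Q(t,y,r)\subseteq Q(t_0,y_0,64r)$.
\end{prop}

\begin{proof}
The radii of heavy triples are bounded from below because $W$ is Lipschitz. We go through the radii in increasing order. For each radius we select a maximal family of triples whose sets $\cL$ are disjoint from each other and from those selected before. As $\area(\cH)<\infty$, each of these families is finite. The disjointness gives the bound for the sum.

By maximality each $(t,y,r)\in\cH$ shares a line $\ell$ with a selected triple $(t_0,y_0,r_0)$ such that $r_0\le r$. Let $x$ be a point at which the larger of the functions $W_t$ and $W_{t_0}$ does not exceed $\ell$. Lemma~\ref{lem:lines}, applied to both triples, gives $|x-y|\le5r$ and $|x-y_0|\le5r$, and one of the numbers $\rho_y(t,t_0)$, $\rho_{y_0}(t,t_0)$ is at most $14r$. Hence $|y-y_0|\le10r$ and $\rho_{y_0}(t,t_0)\le34r$. For $(t',x')\in Q(t,y,r)$ we obtain $|x'-y_0|\le11r$ and $\rho_{y_0}(t_0,t')\le34r+21r\le64r$.
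\end{proof}

\section{An occupation estimate}\label{sec:occ}

In this section we assume the normalization
\begin{equation}\label{eq:norm}
 x_0=0\qquad\text{and}\qquad\E|X_T|\le4.
\end{equation}
Let $U_t(x):=\E(X_t-x)^+$ and define on $[0,T]\times\R$ the measure
\[
 \Lambda(A):=\E\int_0^T\1_A(t,X_t)\,\1_{\{|X_t|\le2\}}\,\od\br X_t,
\]
which we read as outer measure for non-measurable $A$. By Tanaka's formula and the occupation times formula \cite[Chapter VI]{RY},
\[
 \Lambda(\od t,\od x)=2\,\1_{\{|x|\le2\}}\,\od_tU_t(x)\,\od x,
\]
and the total mass is at most $16$. For $\gamma\in(0,1]$ and $\ep>0$ we let
\[
 G_\gamma:=\{(t,x):m_t((x,\infty))\le\gamma\}\qquad\text{and}\qquad
 \Gamma_{\gamma,r}(\ep):=\{(t,x)\in G_\gamma:r\,m_t(B(x,r))\ge\ep\gamma\}.
\]
For a family $\cH$ of triples and a radius $r$ let $S_r(\cH)$ be the union of the rectangles $Q(t,y,r)$ with $(t,y,r)\in\cH$. One should think of $r^{-2}\Lambda(A)$ as the expected number of moves of size $r$ that $X$ makes inside $A$.

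\begin{theo}\label{thm:occ}
Assume \eqref{eq:norm}, $\gamma\in(0,1]$, and $\ep>0$.
\begin{enumerate}[\rm(1)]
\item\label{o1} One has $\Sigma(\ep):=\sum_{r\ge\ep}r^{-2}\Lambda(\Gamma_{\gamma,r}(\ep))\le c/\ep$.
\item\label{o2} If $\cH$ is a family of $\lambda$-heavy triples of a flow, all with radius at least $\ep$, then
\[
 \sum_r r^{-2}\Lambda\big(S_r(\cH)\cap G_\gamma\big)\le c\Big(\frac{\ep\gamma\area(\cH)}{\lambda^2}+\frac1\ep\Big).
\]
\end{enumerate}
\end{theo}

We prepare the proof by two lemmas. The first one deals with points at which the upper tail of $m_t$ drops sharply.

\begin{lemm}\label{lem:front}
The set $F_r:=\{(t,x)\in G_\gamma:m_t([x-r,\infty))>2\gamma\}$ satisfies $\Lambda(F_r)\le80r$.
\end{lemm}

\begin{proof}
Let $h_t(z):=U_t(z)+\frac32\gamma z$ and $(t,x)\in F_r$. The slope of $h_t$ is at least $\gamma/2$ on $(x,\infty)$, at most $-\gamma/2$ on $(-\infty,x-r)$, and at most $3\gamma/2$ everywhere. Therefore
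\[
 \{z:h_t(z)\le h_t(x)\}\subseteq[x-4r,x].
\]
If $t'\ge t$ and $h_{t'}(x')=h_t(x)$, then $h_t(x')\le h_t(x)$, so that $|x-x'|\le4r$.

Now consider the map $(t,x)\mapsto(x,h_t(x))$ from $[0,T]\times[-2,2]$ into $[-2,2]\times[-3,7]$. We have shown that all horizontal sections of the image of $F_r$ have diameter at most $4r$. The image is an analytic set, and so its area is at most $40r$. Since $t\mapsto U_t(x)$ is continuous and non-decreasing, the push-forward of $\Lambda$ is at most twice the Lebesgue measure.
\end{proof}

\begin{lemm}\label{lem:light}
For every rectangle $Q=Q(t_0,y,R)$ and $\delta>0$ one has
\[
 \Lambda\big(\{(t,x)\in Q:R\,m_t(B(x,8R))<\delta\}\big)\le16R\delta .
\]
\end{lemm}

\begin{proof}
Write $Q=[s,s']\times B(y,R)$. For $x\in B(y,R)$ we have $\rho_x(s,s')\le4R$. So Lemma~\ref{lem:basic}\eqref{b5} gives $2(U_t(x)-U_s(x))\le8R\,m_t(B(x,8R))$ for $t\in[s,s']$. Hence the set of all $t\in[s,s']$ with $R\,m_t(B(x,8R))<\delta$ has $2\,\od_tU_t(x)$-measure at most $8\delta$. It remains to integrate over $x$.
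\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:occ}]
(a) We show that there is an absolute constant $c_1\ge1$ such that, for all $D\ge1$ and all $\cH$ as in \eqref{o2},
\begin{equation}\label{eq:rec}
 \sum_rr^{-2}\Lambda\big(S_r(\cH)\cap G_\gamma\big)\le c_1\Big(\frac{D\ep\gamma\area(\cH)}{\lambda^2}+\frac1\ep+\Sigma(D\ep)\Big).
\end{equation}
We may assume that $\area(\cH)<\infty$. By Proposition~\ref{prop:cover} the set $S_r(\cH)$ is covered by the rectangles $Q(t_0,y_0,R)$, where $R:=64r$ and $(t_0,y_0,r_0)\in\cH_0$ with $r_0\le r$. By Lemma~\ref{lem:light} the points with $R\,m_t(B(x,8R))<D\ep\gamma$ contribute to the left-hand side of \eqref{eq:rec} at most
\[
 \sum_{\cH_0}\sum_{r\ge r_0}\frac{1024\,D\ep\gamma}{r}\le\frac{4096\,D\ep\gamma\area(\cH)}{\lambda^2}.
\]
Any other point of $S_r(\cH)\cap G_\gamma$ satisfies $r'm_t(B(x,r'))\ge8D\ep\gamma$ with $r':=512r$. If $r'\ge D\ep$, then it belongs to $\Gamma_{\gamma,r'}(D\ep)$. If $r'<D\ep$, then $m_t(B(x,r'))>8\gamma$, and it belongs to $F_{r'}$. By Lemma~\ref{lem:front} these points contribute at most $512^2(\Sigma(D\ep)+160/\ep)$. This proves \eqref{eq:rec}.

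(b) For $\ep\ge1$ the bound on the total mass gives $\ep\Sigma(\ep)\le22$. Let $\ep<1$ and let $\cH$ consist of all $\ep\gamma$-heavy triples of the forward flow $U^\gamma$ with radius at least $\ep$. By Example~\ref{ex:forw} we have
\[
 \Gamma_{\gamma,r}(\ep)\subseteq F_r\cup\big(S_r(\cH)\cap G_\gamma\big)\qquad\text{for }r\ge\ep.
\]
The slopes $a$ of $U^\gamma$ lie in $[-\min\{2\gamma,1\},0]$, and for them $0=\mu_0(a)\le\mu_t(a)\le U_T(0)\le2$. Hence $\area(\cH)\le6\gamma$. We apply \eqref{eq:rec} with $\lambda=\ep\gamma$ and $D:=2c_1$, use Lemma~\ref{lem:front} once more, and get
\[
 \ep\,\Sigma(\ep)\le c+\tfrac12\,(D\ep)\,\Sigma(D\ep).
\]
Finitely many iterations prove \eqref{o1}. Item \eqref{o2} follows from \eqref{o1} and \eqref{eq:rec} with $D=1$.
\end{proof}

\section{Approximation of convex price functions}\label{sec:convex}

\subsection{A rebalancing scheme}\label{sec:scheme}
Assume \eqref{eq:norm}, and let $\sigma$ be a stopping time with $|X|\le1$ on $[0,\sigma]$. Suppose that a Borel set of triples has been declared \emph{bad}, and that the radii of the bad triples are bounded from below. Let $\tau_1:=0$. Given $\tau_i$, let $y_i:=X_{\tau_i}$, let $r_i$ be the largest radius $r\le1/2$ such that $(\tau_i,y_i,r)$ is not bad, and let
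\[
 \tau_{i+1}:=\inf\big\{t\ge\tau_i:\ |X_t-y_i|\ge r_i/2\ \text{ or }\ \rho_{y_i}(\tau_i,t)\ge r_i/4\big\}\wedge T.
\]
We put $N:=\#\{i:\tau_i<\sigma\}$. Let $S_r^+$ be the union of the sets $Q^+(s,y,r):=\{(t,x)\in Q(s,y,r):t\ge s\}$ over all bad triples $(s,y,r)$ of radius $r$.

\begin{lemm}\label{lem:count}
One has $\E N\le c+c\sum_rr^{-2}\Lambda(S_r^+)$.
\end{lemm}

\begin{proof}
Condition on $\F_{\tau_i}$ and write $(s,y,r,\tau):=(\tau_i,y_i,r_i,\tau_{i+1})$. We claim that
\begin{equation}\label{eq:move}
 \p_{s,y}(\tau<T)\le36\,r^{-2}\,\E_{s,y}|X_\tau-y|^2 .
\end{equation}
If $\rho_y(s,T)<r/4$, this is clear, since then $|X_\tau-y|=r/2$ on $\{\tau<T\}$. Otherwise let $t^*$ be the first time with $\rho_y(s,t^*)=r/4$. By (M2) and Lemma~\ref{lem:basic},
\[
 \frac r4\le\E_{s,y}\big[|X_\tau-y|+\rho_y(\tau,t^*)\big]\le\E_{s,y}|X_\tau-y|+\frac r4\,\p_{s,y}(\tau<t^*)\le\frac32\,\E_{s,y}|X_\tau-y|,
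\]
so that the right-hand side of \eqref{eq:move} is at least $1$. From \eqref{eq:move} we get
\[
 \E N\le1+36\,\E\sum_{i:\,\tau_i<\sigma}r_i^{-2}\big(\br X_{\tau_{i+1}}-\br X_{\tau_i}\big).
\]
During these periods $|X|\le2$. Those with $r_i=1/2$ contribute at most a constant, since $\Lambda$ has mass at most $16$. If $r_i<1/2$, then $(\tau_i,y_i,2r_i)$ is bad, and $(t,X_t)\in S^+_{2r_i}$ for $t\in[\tau_i,\tau_{i+1}]$.
\end{proof}

The next lemma says that the curvature at the beginning of a period controls the whole period.

\begin{lemm}\label{lem:flat}
Let $(s,y,r,\tau)$ be as in the previous proof. Let $W_t(x)$ be convex in $x$ and non-increasing in $t$, and assume that $\E_{s,y}W_\tau(X_\tau)=W_s(y)$. Then, with $a:=W'_{s,-}(y)$,
\[
 |W_t(X_t)-W_s(y)-a(X_t-y)|\le7r\,W_s''(B(y,r))\qquad\text{for }t\in[s,\tau].
\]
\end{lemm}

\begin{proof}
Let $\delta:=rW_s''(B(y,r))$, let $t^*:=\inf\{t\ge s:\rho_y(s,t)\ge r/4\}\wedge T$, and let
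\[
 f_t(x):=\delta+W_s(y)+a(x-y)-W_t(x).
\]
On $[s,t^*]\times B(y,r)$ this function is non-negative, concave in $x$, and non-decreasing in $t$. In particular, $f_{t^*}\ge f_{t^*}(y)/2$ on $B(y,r/2)$ and $f_{t^*}\le2f_{t^*}(y)$ on $B(y,r)$. By Doob's inequality we have $|X-y|<r/2$ on $[s,t^*]$ with probability at least $1/2$. Hence $\delta=\E_{s,y}f_\tau(X_\tau)\ge f_{t^*}(y)/4$, and so $0\le f\le8\delta$ on the rectangle.
\end{proof}

\subsection{Convex functions on a rectangle}

\begin{prop}\label{prop:convex}
Let $x_0=0$ and let $W:[0,T]\times[-1,1]\to[-1,1]$ be continuous, convex and $1$-Lipschitz in $x$, and non-increasing in $t$. Assume that $(W_t(X_t))_{t\ge s}$, stopped at the exit of $X$ from $(-1,1)$, is a $\p_{s,x}$-martingale for all $s$ and $|x|<1$. Let $\sigma$ be a stopping time with $|X|\le1/2$ on $[0,\sigma]$. Then for $\ep\in(0,1]$ there is a strategy with $|H|\le1$,
\[
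 \E N(H)\le c/\ep,\qquad\text{and}\qquad\E\br{W(X)-H\cdot X}_\sigma\le c\,\ep.
\]
\end{prop}

\begin{proof}
We pass to the model stopped at the exit from $(-1,1)$, which satisfies \eqref{eq:norm}. We extend $W$ by $W_t(\pm x):=W_t(\pm1)+x-1$ for $x>1$. As $W$ is non-increasing in $t$, we have $W_s\ge P_{s,t}W_t$ in the stopped model, so that $W$ is a backward flow.

Declare the $\ep$-heavy triples to be bad. Their radii are at least $\ep/2$ because $W_t''(\R)=2$. Their area is at most $6$, since all slopes lie in $[-1,1]$ and $\mu_0-\mu_T\le2$. Lemma~\ref{lem:count} and Theorem~\ref{thm:occ}\eqref{o2}, with $\gamma=1$, $\lambda=\ep$, and $\ep/2$ in place of $\ep$, give $\E N\le c/\ep$. We hold $v_i:=W'_{\tau_i,-}(y_i)$ and close the position at $\sigma$. By Lemma~\ref{lem:flat} each period adds at most $49\ep^2$ to the conditional expectation of the bracket.
\end{proof}

\subsection{Calls out of the money}
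In the next result the price of the call is normalized to be at most $1$. The underlying may be as large as $L$, and the point is that $L$ enters only logarithmically.

\begin{theo}\label{thm:call}
Let $L\ge2$ be a power of $2$, let $K\in\R$, and let $C_t:=\E[(X_T-K)^+\,|\,\F_t]$. Assume that $C_0\le1$ and $\E|X_T-K|\le L$. Let $\sigma$ be a stopping time such that $|C-C_0|\le1/2$ and $|X-x_0|\le L/2$ on $[0,\sigma]$. Then for $\ep\in(0,1]$ there is a strategy with
\[
 \E N(H)\le c\,\ep^{-1}\log^2L\qquad\text{and}\qquad\E\br{C-H\cdot X}_\sigma\le c\,\ep\log^2L.
\]
\end{theo}

\begin{proof}
(a) \emph{Change of the state variable.} Let $f(x):=(x-K)^++(x-K)/L+y_*$, where $y_*\in[-2,1]$ is chosen such that $\E f(X_T)=0$. The martingale diffusion $Y$ from Section~\ref{sec:transf} is
\[
 Y=C-C_0+(X-x_0)/L .
\]
It satisfies $Y_0=0$, $\E|Y_T|\le2\E|Y_T-y_*|\le4$, and $|Y|\le1$ on $[0,\sigma]$. It is sufficient to approximate $Y$ by an integral with respect to $X$.

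For the rest of the proof $P_{s,t}$, $\rho$, $m_t$, $\Lambda$, and the scheme of Section~\ref{sec:scheme} refer to $Y$. Let $W_t:=-f_t^{-1}$, so that $W_t(Y_t)=-X_t$ and $W_t=P_{t,T}W_T$. The function $W_T$ has the slope $-L$ on $(-\infty,y_*)$ and the slope $-L/(L+1)$ on $(y_*,\infty)$. Hence $W$ is a backward flow with slopes in $[-L,-L/(L+1)]$.

(b) \emph{The strategy.} Let $k(s,y,r):=|W'_{s,-}(y-r)|$, and declare $(s,y,r)$ to be bad if
\[
 r\,W_s''(B(y,r))\ge\ep\,k(s,y,r).
\]
As $W_s''(B(y,r))\le k(s,y,r)$, bad triples have $r\ge\ep$. Consider the $i$-th period and put $k_i:=k(\tau_i,y_i,r_i)$. The slope $a$ in Lemma~\ref{lem:flat} satisfies $|a+k_i|\le\ep k_i/r_i$. So this lemma gives
\[
 \big|Y_t-Y_{\tau_i}-k_i^{-1}(X_t-X_{\tau_i})\big|\le8\ep\qquad\text{for }t\in[\tau_i,\tau_{i+1}].
\]
We hold $1/k_i$ and close the position at $\sigma$. The expected bracket of the error up to $\sigma$ is at most $64\ep^2\E N$, and it remains to show that $\E N\le c\,\ep^{-1}\log^2L$.

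For $\kappa\in\{1,2,4,\ldots,L\}$ let $\cH_\kappa$ be the family of bad triples with $\kappa/2<k\le\kappa$. They are $\lambda$-heavy for $\lambda:=\ep\kappa/2$, and the slopes of their lines lie in $[-\kappa,-L/(L+1)]$. For a slope $a$ in this interval put $h_t(y):=W_t(y)-ay$. The function $h_T$ is minimal at $y_*$, so \eqref{eq:time} gives
\[
 \mu_0(a)-\mu_T(a)\le W_0(y_*)-W_T(y_*)\le L\,\rho_{y_*}(0,T)\le8L .
\]
Consequently,
\begin{equation}\label{eq:area1}
 \area(\cH_\kappa)\le\kappa(8L+\lambda)\le9\kappa^2L.
\end{equation}

(c) \emph{A better bound where there is mass to the right.} For $\gamma\in(0,1]$ let $\cH_{\kappa,\gamma}$ consist of those $(s,y,r)\in\cH_\kappa$ for which $Q^+(s,y,r)$ contains a point $(t,x)$ with
\begin{equation}\label{eq:right}
 m_t((x,\infty))>\gamma/2\qquad\text{and}\qquad m_t(B(x,64r))\le\gamma/8.
\end{equation}
We claim that
\begin{equation}\label{eq:area2}
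 \area(\cH_{\kappa,\gamma})\le50\,\kappa^2/\gamma.
\end{equation}

Fix a slope $a$ as above and let $\underline h_t(y):=\inf_{z\le y}h_t(z)$ be the largest non-increasing minorant of $h_t$. The function $P_{s,t}\underline h_t$ is a non-increasing minorant of $h_s$, so $P_{s,t}\underline h_t\le\underline h_s$. Therefore $\chi(t):=\E\underline h_t(Y_t)$ is non-increasing, and
\begin{equation}\label{eq:chi}
 \chi(0)-\chi(T)\le\E\big[h_T(Y_T)-\underline h_T(Y_T)\big]\le\kappa\,\E(Y_T-y_*)^+\le2\kappa.
\end{equation}

Take finitely many triples from $\cH_{\kappa,\gamma}$. The non-empty sections of their sets $\cL(s,y,r)$ at the slope $a$ are the intervals $[\mu_s(a),\mu_s(a)+\lambda]$. Choose a maximal disjoint subfamily, consisting of $j$ intervals. Then the union of all sections has length at most $3j\lambda$. All but at most one of the chosen intervals lie below $\mu_0(a)$.

Consider such an interval, belonging to $(s,y,r)$. On $[0,s]$ the functions $h_u$ are jointly continuous and dominate the coercive function $h_s$, so $u\mapsto\mu_u(a)$ is continuous there. Hence there is an $s'<s$ with $\mu_{s'}(a)=\mu_s(a)+\lambda$. Since $\mu_u(a)$ is monotone in $u$, the time intervals $[s',s]$ obtained in this way are disjoint. Lemma~\ref{lem:lines}, applied to the line $(a,\mu_s(a)+\lambda)$, shows that $\rho_y(s',s)\le14r$ and that for $u\in[s',s]$ all minimizers of $h_u$ lie in $B(y,5r)$. With $z:=y+5r$ we get
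\begin{equation}\label{eq:const}
 \underline h_u=\mu_u(a)\quad\text{on }[z,\infty)\quad\text{for }u\in[s',s].
\end{equation}

Let $(t,x)$ be the point from \eqref{eq:right}. Then $t\ge s$ and $\rho_z(s',t)\le25r$. By Lemma~\ref{lem:basic}\eqref{b5} the probability that $Y$ visits $z$ during $[s',t]$ is at most $2m_t(B(z,50r))\le\gamma/4$. On the other hand $\p(Y_t>z)\ge3\gamma/8$. So the event $A:=\{Y>z\text{ on }[s',s]\}$ has probability at least $\gamma/8$.

Let $\tau:=\inf\{u\ge s':Y_u\le z\}\wedge s$. By \eqref{eq:const} we have $\underline h_{s'}(Y_{s'})-\underline h_\tau(Y_\tau)\ge\lambda\1_A$, and (M2) gives $\chi(s)\le\E\underline h_\tau(Y_\tau)$. Hence $\chi(s')-\chi(s)\ge\lambda\gamma/8$. Summing over the disjoint time intervals and using \eqref{eq:chi} yields $(j-1)\lambda\le16\kappa/\gamma$. Thus $3j\lambda\le50\kappa/\gamma$, and integration over $a$ proves \eqref{eq:area2}.

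(d) \emph{Counting.} Let $(t,x)\in Q^+(s,y,r)$ with $(s,y,r)\in\cH_\kappa$. If $m_t((x,\infty))\le1/L$, then $(t,x)\in S_r(\cH_\kappa)\cap G_{1/L}$. Otherwise there is a power of two $\gamma\in(1/L,1]$ with $\gamma/2<m_t((x,\infty))\le\gamma$. In this case either \eqref{eq:right} holds, or $64r\,m_t(B(x,64r))\ge\ep\gamma$ because $r\ge\ep$. Therefore
\[
 S_r^+\subseteq\bigcup_\kappa\big(S_r(\cH_\kappa)\cap G_{1/L}\big)\ \cup\ \bigcup_{\kappa,\gamma}\big(S_r(\cH_{\kappa,\gamma})\cap G_\gamma\big)\ \cup\ \bigcup_\gamma\Gamma_{\gamma,64r}(\ep).
\]
There are at most $c\log^2L$ sets on the right. By Theorem~\ref{thm:occ}, \eqref{eq:area1}, \eqref{eq:area2}, and $\lambda=\ep\kappa/2$, each of them contributes at most $c/\ep$ to $\sum_{r\ge\ep}r^{-2}\Lambda(S_r^+)$. Lemma~\ref{lem:count} completes the proof.
\end{proof}

\section{Approximation of hat functions}\label{sec:hat}

Let $\psi(x):=(1-|x|)^+$. The aim of this section is the following estimate, which is almost linear in the price of $\psi(X_T)$. It replaces the gradient estimates of the smooth theory.

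\begin{theo}\label{thm:hat}
For $\zeta\in(0,1]$ and $R:=(2+\E|X_T|)/\zeta$ one has
\[
 \cC(\psi(X_T))\le c\,\big(\E\psi(X_T)+\zeta\big)\log^4R.
\]
\end{theo}

We put $V_T^\pm(x):=(1\pm x)^++\zeta$ and $V_T:=\min\{V_T^+,V_T^-\}=\psi+\zeta$, and we let $V_t^\pm:=P_{t,T}V_T^\pm$ and $V_t:=P_{t,T}V_T$.

\begin{lemm}\label{lem:support}
For each $(t,x)$ there are $\alpha,\beta\ge0$ such that $V_s\le\alpha V_s^++\beta V_s^-$ on $\R$ for all $s\le t$, with equality at the point $(t,x)$.
\end{lemm}

\begin{proof}
The ratio $V_T^+/V_T^-$ is increasing, and $V_T/V_T^-=\min\{V_T^+/V_T^-,1\}$ is a concave function of it. So Lemma~\ref{lem:KM} applies to $(V_T^-,V_T^+,-V_T)$.

The function $V_t^+$ is non-decreasing, $V_t^-$ is non-increasing, their difference has slope at least $1$, and $V_t^\pm\ge V_T^\pm$. Hence $V_t^+/V_t^-$ is an increasing bijection from $\R$ onto $(0,\infty)$. By Lemma~\ref{lem:KM}, $V_t/V_t^-$ is a concave function of this ratio. A supporting line of a positive concave function on $(0,\infty)$ has non-negative coefficients. This gives the assertion for $s=t$, and we apply $P_{s,t}$.
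\end{proof}

\begin{lemm}\label{lem:box}
Let $s<T$, $x\in\R$, $v:=V_s(x)$, and $v^\pm:=V_s^\pm(x)$. Let $\sigma$ be the minimum of $T$ and the first time $t\ge s$ at which one of the ratios $V_t(X_t)/v$ and $V_t^\pm(X_t)/v^\pm$ differs from $1$ by $1/32$. Then for each $\ep>0$ there is a strategy $H$, vanishing outside $(s,\sigma]$, with
\[
 \E_{s,x}\big[\br{V(X)-H\cdot X}_\sigma+\ep^2N(H)\big]\le c\,\ep\,v\,\log^2\frac{v^++v^-}{\zeta}.
\]
\end{lemm}

\begin{proof}
Note that $v^++v^-\ge2$. If $v\le\ep$, then we do not trade, and the expected bracket is at most $v^2\le\ep v$. So we assume that $\eta:=\ep/v<1$.

(a) We apply the change of variable from Section~\ref{sec:transf} with $f:=4(V_T^+/v^+-V_T^-/v^-)$ and obtain a martingale diffusion $Y$ with $Y_s=0$. Let $u_t$ and $u_t^\pm$ be the functions $V_t/v$ and $V_t^\pm/v^\pm$, written in the variable $y=f_t(x)$. Then $u_t^+(y)-u_t^-(y)=y/4$. The functions $u_T^+$ and $u_T^-$ are convex, with slopes in $[0,1/4]$ and $[-1/4,0]$, respectively. By Lemma~\ref{lem:basic} the same holds for $u_t^\pm$, and these functions are non-increasing in $t$.

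Let $t_1$ be the minimum of $T$ and the first time $t\ge s$ with $u_t^+(0)=3/4$ or $u_t(0)=2$. On the rectangle $\mathcal R:=[s,t_1]\times[-1,1]$ we have $1/2\le u^\pm\le5/4$. By Lemma~\ref{lem:support}, for each $(t,y)\in\mathcal R$ there are $\alpha,\beta\ge0$ with
\begin{equation}\label{eq:touch}
 u_{t'}\le\alpha u_{t'}^++\beta u_{t'}^-\quad\text{for }t'\le t,\qquad\text{with equality at }(t,y).
\end{equation}
At $y=0$ we find $\alpha+\beta\le8/3$, and hence $u\le10/3$ on $\mathcal R$. This in turn gives $\alpha+\beta\le8$ at every point of $\mathcal R$. In particular, $u$ is $2$-Lipschitz in $y$ on $\mathcal R$.

Let $W^1:=8u^++8u^-$ and $W^2:=W^1-u$. By \eqref{eq:touch}, at each $(t,y)\in\mathcal R$ the function $W^2$ is touched from below, for all times $t'\le t$, by $(8-\alpha)u^++(8-\beta)u^-$. The latter function is convex in $y$ and non-increasing in time. Hence $W^2$ is convex in $y$ and non-increasing in time on $\mathcal R$, as is $W^1$. Therefore $W^1/20$ and $W^2/20$ satisfy the assumptions of Proposition~\ref{prop:convex} for the model $Y$ on $[s,t_1]$.

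For $t\le\sigma\wedge t_1$ we have $|Y_t|\le1/4$, and therefore
\[
 u_t^+(0)\ge\tfrac{31}{32}-\tfrac1{16}>\tfrac34\qquad\text{and}\qquad u_t(0)\le\tfrac{33}{32}+\tfrac12<2 .
\]
It follows that $\sigma\le t_1$. As $u=W^1-W^2$, Proposition~\ref{prop:convex} gives a strategy $H^1$ with
\[
 |H^1|\le40,\qquad\E_{s,x}N(H^1)\le c/\eta,\qquad\E_{s,x}\br{u(Y)-H^1\cdot Y}_\sigma\le c\,\eta .
\]

(b) Next we approximate $Y$ by an integral with respect to $X$. Let $L$ be the smallest power of $2$ with $L\ge4(v^++v^-)/\zeta$. We have $\E_{s,x}|1\pm X_T|\le v^++v^-$. Moreover $|V_t^+(z)-V_t^-(z)-z|\le1$ for all $z$, since this is true for $t=T$. Hence $|X-x|\le2(v^++v^-)$ on $[s,\sigma]$. As $v^\pm\ge\zeta$, Theorem~\ref{thm:call} applies to the processes $\pm X/v^\pm$ with the strikes $-1/v^\pm$. Combining the two strategies gives $H^2$ with
\[
 \E_{s,x}N(H^2)\le c\,\eta^{-1}\log^2L\qquad\text{and}\qquad\E_{s,x}\br{Y-H^2\cdot X}_\sigma\le c\,\eta\log^2L .
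\]

(c) Let $H:=vH^1H^2\1_{(s,\sigma]}$. On $[s,\sigma]$ we have
\[
 V(X)-H\cdot X=v\big[(u(Y)-H^1\cdot Y)+H^1\cdot(Y-H^2\cdot X)\big],
\]
and the assertion follows from $v^2\eta=\ep^2/\eta=\ep v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hat}]
Let $\sigma_0:=0$, and let $\sigma_{j+1}$ be the stopping time of Lemma~\ref{lem:box} started at $(\sigma_j,X_{\sigma_j})$. By continuity $\sigma_j=T$ eventually. Let $v_j$ and $v_j^\pm$ be the values of the three martingales at $\sigma_j$, and let $w_j:=v_j^++v_j^-$. Concatenating the strategies of Lemma~\ref{lem:box} gives
\begin{equation}\label{eq:sumbox}
 \cC(\psi(X_T))\le c\,\E\sum_{j:\,\sigma_j<T}v_j\log^2(w_j/\zeta).
\end{equation}

Let $(z_j)$ be one of the three martingales and $\varrho_j:=z_{j+1}/z_j$. As $z_j\ge\zeta$, we have
\[
 \E\Big[\sum_{j\ge i}(\varrho_j-1-\log\varrho_j)\,\Big|\,\F_{\sigma_i}\Big]\le\log(z_i/\zeta).
\]
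The terms are non-negative. If $\sigma_{j+1}<T$, then $|\varrho_j-1|=1/32$ for one of the martingales. Therefore
\begin{equation}\label{eq:numbox}
 \E\big[\#\{j\ge i:\sigma_j<T\}\,\big|\,\F_{\sigma_i}\big]\le c\log(w_i/\zeta).
\end{equation}

Let $Z_j:=\max\{v_j/v_0,w_j/w_0\}$. For $k\ge0$ the probability that $Z$ ever reaches $2^k$ is at most $2^{1-k}$, and at the first such index one has $Z\le2^{k+1}$. We split the sum in \eqref{eq:sumbox} according to $2^k\le Z_j\vee1<2^{k+1}$. For these indices $v_j\le2\min\{2^kv_0,1\}$ and $w_j/\zeta\le2^{k+2}R$, where we use $w_0/\zeta\le2R$. With \eqref{eq:numbox} we obtain
\[
 \cC(\psi(X_T))\le c\sum_{k\ge0}\min\{v_0,2^{-k}\}\,(k+\log R)^3\le c\,v_0\log^4R,
\]
because $v_0=\E\psi(X_T)+\zeta\ge1/R$.
\end{proof}

\section{Approximation of H\"older functionals}\label{sec:hoelder}

\subsection{Summation of strategies}
The functional $\cC$ is subadditive up to a logarithm, in analogy with the logarithmic convexity of weak $L_1$ \cite{Ka}.

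\begin{lemm}\label{lem:sum}
For continuous martingales $M^1,\ldots,M^n$ one has
$\cC\big(\sum_{k=1}^nM^k\big)\le c\sum_{k=1}^n\log(2k)\,\cC(M^k)$.
\end{lemm}

\begin{proof}
Write $\|M\|^2:=\E\br M_T$. Let $C_k>\cC(M^k)$, $l_k:=\lceil2\log_2(2k)\rceil$, $C:=\sum_kl_kC_k$, and $\ep>0$. For $0\le l\le l_k$ the definition of $\cC$, used with $2^{-l}\ep$, provides strategies $H_{k,l}$ whose errors $e_{k,l}:=M^k-H_{k,l}\cdot X$ and numbers of dates satisfy
\[
 \|e_{k,l}\|^2\le2^{-l}\ep\,C_k\qquad\text{and}\qquad\E N(H_{k,l})\le2^lC_k/\ep.
\]
On an auxiliary probability space take independent $\{0,1\}$-valued variables $\delta_{k,l}$ with mean $2^{-l}$, and put
\[
 H:=\sum_k\Big(H_{k,0}+\sum_{l=1}^{l_k}2^l\delta_{k,l}(H_{k,l}-H_{k,l-1})\Big),
\]
where terms with $\delta_{k,l}=0$ are omitted together with their dates. The average of $\E N(H)$ over $\delta$ is at most $\sum_k(1+\frac32l_k)C_k/\ep\le2C/\ep$. The error of $H$ equals
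\[
 \sum_ke_{k,l_k}+\sum_k\sum_{l=1}^{l_k}(2^l\delta_{k,l}-1)(e_{k,l}-e_{k,l-1}).
\]
The coefficients $2^l\delta_{k,l}-1$ are centered and independent, with variance at most $2^l$. So the average of the squared norm of the error is at most
\[
 \Big(\sum_k(2^{-l_k}\ep\,C_k)^{1/2}\Big)^2+\sum_k\sum_{l=1}^{l_k}2^l\cdot6\cdot2^{-l}\ep\,C_k\le7\ep\,C .
\]
Hence one of the finitely many outcomes of $\delta$ gives a strategy with total cost at most $9\ep C$.
\end{proof}

\subsection{The cost of a H\"older functional}
For a bounded interval $I$ let $\psi_I$ be the symmetric hat function of height $1$ with support $I$.

\begin{theo}\label{thm:cost}
Let $\theta\in(0,1]$ and $q\ge1$ with $q>\theta$. If $g(X_T)\in L_2$, then
\[
 \cC(g(X_T))\le c(\theta,q)\,|g|_\theta\,\|X_T-x_0\|_{L_q}^\theta .
\]
\end{theo}

\begin{proof}
We may assume that $x_0=0$, $g(0)=0$, and $|g|_\theta=\|X_T\|_{L_q}=1$. Let $g_0$ be the piecewise linear interpolation of $g$ at the nodes $0,\pm1,\pm2,\pm4,\ldots$ The nodal function of the node $1$ is $\psi_{[0,2]}$. For $i\ge1$ the nodal function of $2^i$ is
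\begin{equation}\label{eq:tent}
 \psi_{[2^{i-1},\,3\cdot2^{i-1}]}+\tfrac12\psi_{[2^i,\,2^{i+1}]},
\end{equation}
and the negative nodes are treated by reflection. Between two consecutive nodes we expand $g-g_0$ into its Faber--Schauder series. Altogether
\[
 g=\sum_Ig_I\psi_I\quad\text{pointwise, with}\quad|g_I|\le2|I|^\theta .
\]
Here $|I|$ is a power of $2$, the endpoints of $I$ lie in $\frac12|I|\Z$, and $b_I:=\max\{1,\max_{x\in I}|x|\}$ satisfies $|I|\le b_I\le3(1+|x|)$ for all $x\in I$. In particular $\sum_I|g_I|\psi_I(x)\le c(\theta)(1+|x|)^\theta$.

Assume first that $X_T\in L_{2\theta}$. Then the series for $g(X_T)$ converges unconditionally in $L_2$. Let $w_I:=2b_I^2/|I|\ge2b_I$. If $w_I\le w$, then $I\subseteq[-w,w]$ and $|I|\ge2/w$, so there are at most $cw^2$ such intervals. We enumerate the intervals by increasing $w_I$, so that $I$ has an index of at most $cw_I^2$. After the affine change that maps $I$ onto $[-1,1]$, we apply Theorem~\ref{thm:hat} with $\zeta:=w_I^{-4}$, for which $R\le3w_I^5$. With Lemma~\ref{lem:sum} we get
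\begin{equation}\label{eq:series}
 \cC(g(X_T))\le c\sum_I|I|^\theta\big(\p(X_T\in I)+w_I^{-4}\big)\log^5w_I .
\end{equation}
The second terms have a bounded sum, since $|I|^\theta\le w_I$ and $\#\{I:w_I\le w\}\le cw^2$. For the first terms we use
\[
 \sum_{I\ni x}|I|^\theta\log^5w_I\le c(\theta)(1+|x|)^\theta\log^5(2+|x|)\le c(\theta,q)(1+|x|)^q .
\]

In the general case we replace $g$ by $\max\{-d_k,\min\{g,d_k\}\}$, where $d_k(x):=((k-|x|)^+)^\theta$. These functions have H\"older constant at most $1$ and compact support, so their series converge boundedly and \eqref{eq:series} applies to them. They converge to $g$ in $L_2(m_T)$ as $k\to\infty$.
\end{proof}

The same argument applies to discontinuous pay-offs. Recall from \eqref{eq:meaning} that a finite cost means the rate $n^{-1/2}$ with $n$ dates on average.

\begin{coro}\label{cor:binary}
For $K\in\R$ with $d:=\E|X_T-K|>0$ one has
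\[
 \cC\big(\1_{\{X_T>K\}}\big)\le c+c\,\E\Big[\Big|\log\frac{X_T-K}{d}\Big|^5;\,X_T>K\Big].
\]
\end{coro}

\begin{proof}
Let $K=0$ and $d=1$. The function $\1_{(0,\infty)}$ is the sum of the functions \eqref{eq:tent} over all $i\in\Z$. We order them by $|i|$ and apply Lemma~\ref{lem:sum} and Theorem~\ref{thm:hat} with $\zeta=2^{-|i|}$, for which $R\le c\,4^{|i|}$. This gives the bound
$c\sum_i(1+|i|)^5\big(\p(2^{i-1}<X_T<2^{i+1})+2^{-|i|}\big)$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:A} and~\ref{thm:B}}
The martingale $M_t:=P_{t,T}g(X_t)$ is continuous, because $g$ is a uniform limit of Lipschitz functions. We write $\Phi_t:=\Phi(t,X_t)$ with $\Phi$ from \eqref{eq:Phi}, and we define $\delta\in(0,1/2)$ by $\delta^{1/p-\theta/q}=1/2$.

For stopping times $\sigma\le\sigma'$ one has $\E[|X_T-X_{\sigma'}|^q\,|\,\F_\sigma]\le2^q\,\E[|X_T-X_\sigma|^q\,|\,\F_\sigma]$. So H\"older's inequality shows that
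\begin{equation}\label{eq:rare}
 \big(\E[\Phi_{\sigma'}^p\1_A\,|\,\F_\sigma]\big)^{1/p}\le2^{1-j}\,\Phi_\sigma\qquad\text{whenever}\qquad\p(A\,|\,\F_\sigma)\le\delta^j .
\end{equation}

(a) \emph{Phases.} Let $m\ge1$ be an integer and let $(s,x)$ be a point with $0<\Phi:=\Phi(s,x)<\infty$. Then $g(X_T)\in L_2(\p_{s,x})$, since $q>2\theta$. Let $c_0$ be twice the constant of Theorem~\ref{thm:cost}. With $\ep:=2c_0\Phi/(\delta m)$ we find a strategy on $[s,T]$ with
\[
 \E_{s,x}N(H)\le\frac{\delta m}2\qquad\text{and}\qquad\E_{s,x}\br{M-H\cdot X}_T\le\frac{2c_0^2\Phi^2}{\delta m}.
\]
A \emph{phase with budget $m$} follows this strategy until its $(m+1)$-st date, or until the error accumulated since $s$ reaches $b\Phi/\sqrt m$ in absolute value, where $b:=2c_0/\delta$, or until $T$, whichever comes first. By the inequalities of Markov and Doob it ends before $T$ with probability at most $\delta$. Counting its initial time, it uses at most $m+1$ dates. If $\Phi(s,x)=0$, then $M$ is constant from $s$ on, and we let the phase run until $T$ with the position $0$.

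(b) \emph{Proof of Theorem~\ref{thm:A}.} Let $J\ge0$ be maximal with $2^J+J\le n$, so that $n<2^{J+2}$. We run consecutive phases $j=1,\ldots,J$ with budgets $2^{J-j}$, each starting where the previous one ends. If the last one ends before $T$, then we hold the position $0$ in a final phase $J+1$. At most $2^J+J\le n$ dates are used.

Let $\sigma_j$ be the initial time of phase $j$, so that $\p(\sigma_j<T)\le\delta^{j-1}$. In the final phase, the conditional $L_p$-norm of the maximal error is at most $4\Phi_{\sigma_{J+1}}$ by Doob's inequality and $p\theta\le q$. Now \eqref{eq:rare} gives
\[
 \Big\|\sup_t|E_t(g;H)|\Big\|_{L_p}\le(b+4)\sum_{j=1}^{J+1}2^{(j-J)/2}\big\|\Phi_{\sigma_j}\1_{\{\sigma_j<T\}}\big\|_{L_p}
 \le4(b+4)\,2^{-J/2}\,\Phi_0\sum_{j\ge1}2^{-j/2}.
\]

(c) \emph{Proof of Theorem~\ref{thm:B}.} We run consecutive phases with the budget $n$ until $T$ is reached. The number of phases exceeds $k$ with probability at most $\delta^k\le2^{-k}$. This gives $\E N(H)\le2(n+1)\le4n$ and assertion (2).

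Let $\sigma$ be a stopping time. During the remainder of the phase that is running at $\sigma$ the error changes by at most $2b\Phi_\sigma^*/\sqrt n$. Given $\F_\sigma$, the $j$-th subsequent phase takes place with probability at most $\delta^{j-1}$. By \eqref{eq:rare} it contributes at most $2^{2-j}b\Phi_\sigma/\sqrt n$ to the conditional $L_p$-norm. Summation over $j\ge1$ proves (1). \qed

\section{Lower bounds for deterministic time-nets}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\varphi:\R\to(0,1]$ be an even Borel function with $\varphi=1$ outside $[-1,1]$. Let $X$ be the diffusion on natural scale with the speed measure $\mathfrak m=\delta_0+\varphi(x)\,\od x$, normalized by
\[
 \int_0^tf(X_s)\,\od s=\int f(x)L_t^x\,\mathfrak m(\od x),
\]
where $L^x$ is the semimartingale local time. For $\varphi\equiv1$ this is the sticky Brownian motion. As $X$ moves like a Brownian motion outside $[-1,1]$, it is a martingale with moments of all orders.

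We use the classical facts that $X$ has a positive, continuous, and symmetric transition density $p_t(x,y)$ with respect to $\mathfrak m$, and that $p_t(0,0)$ is non-increasing in $t$ by the spectral representation \cite[Section 4.11]{IM}. Hence
\[
 \p(X_t=0)\ge\pi_0:=\p(X_T=0)>0\qquad\text{for }t\le T.
\]
Since $x^+=(|x|+x)/2$, we may replace $g$ by $g(x)=|x|$.

Let $u_t:=P_{t,T}g$. Tanaka's formula and the symmetry of the density give
\[
 u_t(x)=|x|+\int_0^{T-t}p_s(x,0)\,\od s=\E|X_{T-t}-x| .
\]
The law of $X_{T-t}$ is symmetric and has an atom of size at least $\pi_0$ at $0$. So $u_t$ is even, and $u_t(x)-u_t(0)\ge\pi_0|x|$.

Consider a period $[s,t]$ of length $h$ and condition on $\F_s$ on the event $\{X_s=0\}$. The variable $\xi:=u_t(X_t)-u_t(0)$ is uncorrelated with $X_t$, and it vanishes with probability at least $\pi_0$. So, whatever position is held, the conditional mean square error in this period is at least
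\[
 \operatorname{Var}\xi\ge\pi_0\,\E\xi^2\ge\pi_0^3\,\E X_h^2 .
\]
The errors of different periods are orthogonal. Hence a net with the step sizes $h_1,\ldots,h_n$ has a mean square error of at least $\pi_0^4\sum_i\E X_{h_i}^2$.

We have $\E|X_t|=\E L_t^0=\int_0^t\p(X_s=0)\,\od s\in[\pi_0t,t]$ and $\E L_h^x\le\E|X_h|\le h$. For $d>0$ put $\omega(d):=\int_{-d}^d\varphi(x)\,\od x$. Splitting according to $|X_t|\le d$ and $|X_t|>d$ gives
\[
 \frac{\pi_0h^2}2\le\int_0^h\E|X_t|\,\od t\le h\,d\,\omega(d)+\frac hd\,\E X_h^2 .
\]
Dividing by $h$ and summing over the steps, we arrive at
\[
 a_n(g)^2\ge\pi_0^4\,d\,\Big(\frac{\pi_0T}2-n\,d\,\omega(d)\Big)\qquad\text{for all }d>0 .
\]

For $\varphi\equiv1$ the choice $d=\sqrt{\pi_0T/(8n)}$ proves (1). For (2) we may assume that $d_n:=\sup_{k\ge n}\beta_k^2<1$ for all $n$. Let $\varphi(x):=1/(2n^2)$ for $d_{n+1}<|x|\le d_n$, and $\varphi:=1$ elsewhere. Then $\omega(d_n)\le n^{-2}$, and the choice $d=d_n$ gives $a_n(g)^2\ge\pi_0^5T\beta_n^2/4$ for all large $n$.
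\end{proof}

\begin{thebibliography}{99}

\bibitem{An} A.~Anagnostakis, \emph{Pricing and hedging for a sticky diffusion}, arXiv:2311.17011.

\bibitem{ACU} A.~Anagnostakis, D.~Criens, and M.~Urusov, \emph{On the hedging problem in general 1D diffusion markets}, arXiv:2608.25223.

\bibitem{BL} I.~B\'ar\'any and D.~G.~Larman, \emph{Convex bodies, economic cap coverings, random polytopes}, Mathematika \textbf{35} (1988).

\bibitem{F11} M.~Fukasawa, \emph{Discretization error of stochastic integrals}, Ann. Appl. Probab. \textbf{21} (2011).

\bibitem{F14} M.~Fukasawa, \emph{Efficient discretization of stochastic integrals}, Finance Stoch. \textbf{18} (2014).

\bibitem{GG04} C.~Geiss and S.~Geiss, \emph{On approximation of a class of stochastic integrals and interpolation}, Stoch. Stoch. Rep. \textbf{76} (2004).

\bibitem{GG06} C.~Geiss and S.~Geiss, \emph{On an approximation problem for stochastic integrals where random time nets do not help}, Stochastic Process. Appl. \textbf{116} (2006).

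\bibitem{G02} S.~Geiss, \emph{Quantitative approximation of certain stochastic integrals}, Stoch. Stoch. Rep. \textbf{73} (2002).

\bibitem{G05} S.~Geiss, \emph{Weighted BMO and discrete time hedging within the Black--Scholes model}, Probab. Theory Related Fields \textbf{132} (2005).

\bibitem{GH} S.~Geiss and M.~Hujo, \emph{Interpolation and approximation in $L_2(\gamma)$}, J. Approx. Theory \textbf{144} (2007).

\bibitem{GN} S.~Geiss and T.-T.~Nguyen, \emph{On Riemann--Liouville type operators, BMO, gradient estimates in the L\'evy--It\^o space, and approximation}, arXiv preprint, September 2020.

\bibitem{GeT} S.~Geiss and A.~Toivola, \emph{On fractional smoothness and $L_p$-approximation on the Gaussian space}, Ann. Probab. \textbf{43} (2015).

\bibitem{GL} E.~Gobet and N.~Landon, \emph{Almost sure optimal hedging strategy}, Ann. Appl. Probab. \textbf{24} (2014).

\bibitem{GoT} E.~Gobet and E.~Temam, \emph{Discrete time hedging errors for options with irregular payoffs}, Finance Stoch. \textbf{5} (2001).

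\bibitem{Ho} D.~G.~Hobson, \emph{Volatility misspecification, option pricing and superreplication via coupling}, Ann. Appl. Probab. \textbf{8} (1998).

\bibitem{IM} K.~It\^o and H.~P.~McKean, \emph{Diffusion processes and their sample paths}, Springer, 1974.

\bibitem{Ka} N.~J.~Kalton, \emph{Convexity, type and the three space problem}, Studia Math. \textbf{69} (1981).

\bibitem{KM} S.~Karlin and J.~McGregor, \emph{Coincidence probabilities}, Pacific J. Math. \textbf{9} (1959).

\bibitem{Kr} N.~V.~Krylov, \emph{Sequences of convex functions and estimates of the maximum of the solution of a parabolic equation}, Siberian Math. J. \textbf{17} (1976).

\bibitem{Lo} G.~Lowther, \emph{Properties of expectations of functions of martingale diffusions}, arXiv:0801.0330.

\bibitem{Pi} G.~Pisier, \emph{Remarques sur un r\'esultat non publi\'e de B.~Maurey}, S\'eminaire d'Analyse Fonctionnelle 1980--1981, \'Ecole Polytechnique.

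\bibitem{RY} D.~Revuz and M.~Yor, \emph{Continuous martingales and Brownian motion}, 3rd ed., Springer, 1999.

\bibitem{RG} C.-H.~Rhee and P.~W.~Glynn, \emph{Unbiased estimation with square root convergence for SDE models}, Oper. Res. \textbf{63} (2015).

\bibitem{Tso} K.~Tso, \emph{On an Aleksandrov--Bakel'man type maximum principle for second-order parabolic equations}, Comm. Partial Differential Equations \textbf{10} (1985).

\end{thebibliography}

\end{document}
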